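\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\title{Sharp criteria for equivariant Pyragas control of discrete waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Wolff proved that equivariant Pyragas control stabilizes a hyperbolic discrete wave if the unstable eigenvalues of its twisted monodromy operator lie in $(-e^2,-1)$. We replace this hypothesis by necessary and sufficient conditions, for three classes of feedback that contain the original one. Constant scalar gains with finitely many delays succeed exactly when the trivial eigenvalue is algebraically simple and no eigenvalue lies in $(1,\infty)$; for a single unstable eigenvalue, $M$ delays raise the bound $e^2$ to $e^{2M}$. Constant matrix gains succeed exactly when a real, finite dimensional connectedness condition holds, as it does for every hyperbolic planar orbit. One delay with a state-dependent gain succeeds exactly when the trivial eigenvalue is geometrically simple, and it then achieves any prescribed rate of decay. The last result includes classical Pyragas control through any controllable input, and strengthens Sieber's theorem on extended delayed feedback.
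\end{abstract}

\section{Introduction}
The control method of Pyragas \cite{Pyragas92} acts on an ordinary differential equation (ODE)
\begin{equation}\label{eq:ode}
\dot x(t)=f(x(t)), \qquad f:\R^N\to\R^N,
\end{equation}
through the difference $x(t)-x(t-p)$. Such a feedback leaves all $p$-periodic solutions in place, but may change their stability. When \eqref{eq:ode} has a linear symmetry $h$ and the target orbit satisfies $hx_*(t)=x_*(t+\theta)$, the same idea leads to \textbf{equivariant Pyragas control} \cite{Fiedler10},
\begin{equation}\label{eq:basic}
\dot x(t)=f(x(t))+B\,[x(t)-hx(t-\theta)].
\end{equation}
The basic question about these delay differential equations (DDE) is which orbits can be made stable.

De Wolff \cite{deWolff} gave a sufficient condition that is valid far from bifurcation. A scalar gain $B=b$ stabilizes a hyperbolic discrete wave if all unstable eigenvalues of its twisted monodromy operator lie in $(-e^2,-1)$. The corresponding result without symmetry is due to Miyazaki, Naito and Shin \cite{MNS11}, and was extended to certain non-real multipliers in \cite{MNS12,Miyazaki}. No single scalar gain can cope with an eigenvalue of modulus $e^2$ or more (see Proposition \ref{prop:single}), nor with a real eigenvalue larger than one \cite{dWS21}. Matrix gains can overcome the second obstruction, subject to the sign condition of Hooton and Amann \cite{HA12}, but the known constructions mostly concern weakly unstable orbits \cite{Fiedler07,PN13}.

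The most general positive result known to us is that of Sieber \cite{Sieber16}. Under a condition slightly stronger than controllability, he stabilizes a periodic orbit by \emph{extended} delayed feedback \cite{SSG94}, which involves the infinitely many delays $p,2p,\dots$, together with a gain that varies along the orbit. The stabilized orbit is only weakly attracting, since its multipliers accumulate at $1-\varepsilon$, where $\varepsilon$ is a small parameter of the construction. Earlier sufficient conditions are given in \cite{Nakajima04}.

\medskip

Here we characterize the stabilizable discrete waves for three enlargements of the scheme in \cite{deWolff}. Theorem \ref{thm:scalar} keeps the gains constant and scalar, but allows finitely many delays. Theorem \ref{thm:matrix} allows constant matrices. Theorem \ref{thm:one} keeps the single delay of \eqref{eq:basic} and lets the gain depend on the state. None of the three characterizations restricts the size of the unstable eigenvalues. In the absence of symmetry, Theorem \ref{thm:one} improves Sieber's theorem in three ways: one delay replaces infinitely many, ordinary controllability suffices, and the nontrivial multipliers can be made arbitrarily small.

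As in \cite{deWolff}, we reduce stability to the location of the zeros of a scalar entire function $d$. The new part of the argument is the construction of gains for which $d$ has no nontrivial zero in the closed unit disc. For constant gains we use the function $(1-z)^\alpha$ with small $\alpha$, which reduces this complex problem to a real one. For state-dependent gains we show that short pulses can approximate any real entire function that has the right Taylor coefficients, up to finite order, at $0$ and $1$.

Several ingredients are borrowed. Pulsed gains appear in \cite{Brunovsky69,Sieber16}, and our passage from several pulse directions to one adapts Heymann's lemma \cite{Heymann68}. The easier case of Theorem \ref{thm:one} uses the act-and-wait principle \cite{Leonov14,PP18,CHT18}. For cycles of maps, feedback with several delays has been designed by means of Fej\'er kernels and omitted values of polynomials \cite{DHKKS,Solyanik}.

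\medskip

Section \ref{sec:setting} contains the precise statements. Sections \ref{sec:floquet} and \ref{sec:char} extend the reduction of \cite{deWolff} to the feedback terms used here. Section \ref{sec:constant} treats constant gains, Section \ref{sec:one} treats state-dependent gains, and Section \ref{sec:outlook} lists what remains open.

\section{Setting and statement of the main results}\label{sec:setting}
Let $x_*$ be a periodic solution of \eqref{eq:ode}, and let $\Gamma$ be a group of linear symmetries of $f$. Following \cite{Fiedler88}, we write $H$ for the subgroup of $\Gamma$ that preserves the orbit of $x_*$ as a set, and $K$ for the subgroup that fixes each of its points. Our standing assumptions are those of \cite{deWolff}.

\begin{hyp}\label{hyp}\hfill
\begin{enumerate}
\item The map $f$ is $C^2$ and commutes with all elements of a compact group $\Gamma\subseteq O(N)$.
\item The solution $x_*$ has minimal period $p>0$. In particular $N\ge2$.
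\item The solution $x_*$ is a \textbf{discrete wave}: $H/K\cong\mathbb Z_n$ for some $n\geq1$.
\end{enumerate}
\end{hyp}

We fix $h\in H$. There is then a unique $\theta=mp/n$, with $m\in\{1,\dots,n\}$, such that $hx_*(t)=x_*(t+\theta)$ for all $t$. The choice $\Gamma=\{I\}$, $h=I$, $\theta=p$ is available for every periodic orbit, and gives classical Pyragas control.

Put $A(t)=f'(x_*(t))$, and let $Y(t)$ solve $\dot Y=A(t)Y$ with $Y(0)=I$. The \textbf{twisted monodromy operator} of the uncontrolled system is
\[ Y_h=h^{-1}Y(\theta). \]
Equivariance of $f$ gives
\begin{equation}\label{eq:twist}
A(t+\theta)=hA(t)h^{-1},\qquad Y(t+\theta)=hY(t)Y_h .
\end{equation}
The vector $\xi=\dot x_*(0)$ satisfies $Y_h\xi=\xi$, so $Y_h$ has the \textbf{trivial eigenvalue} $1$. An eigenvalue $\mu$ of $Y_h$ is \textbf{unstable} if $|\mu|>1$.

We call $x_*$ a \textbf{stable} solution of a controlled system if its Floquet multiplier $1$ is algebraically simple and all its other Floquet multipliers have modulus less than one. This is the property established in \cite{deWolff}. It implies exponential orbital stability with asymptotic phase, see \cite[Chapter 10]{HVL93} and \cite[Chapter XIV]{DGVW95}. Our necessary conditions refer to this notion of stability.

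\medskip

We first consider the system
\begin{equation}\label{eq:multi}
\dot x(t)=f(x(t))+\sum_{k=1}^M B_k\,[x(t)-h^kx(t-k\theta)]
\end{equation}
with constant gains. Every bracket vanishes on $x_*$.

\begin{theorem}[Scalar gains]\label{thm:scalar}
Assume Hypothesis \ref{hyp}, and consider \eqref{eq:multi} with scalar gains $B_k=b_k\in\R$.
\begin{enumerate}
\item There exist $M$ and $b_1,\dots,b_M$ for which $x_*$ is stable if and only if the trivial eigenvalue of $Y_h$ is algebraically simple and $Y_h$ has no eigenvalue in $(1,\infty)$.
\item Let the trivial eigenvalue be algebraically simple, and let all unstable eigenvalues lie in $(-e^{L_M},-1)$, where
\[ L_M=4\sum_{1\le k\le M,\ k\text{ odd}}\Big(\frac1k-\frac1{M+1}\Big)=2\log M+O(1). \]
Then $x_*$ is stable for the gains $b_k=-\frac2\theta\big(\frac1k-\frac1{M+1}\big)$, $1\le k\le M$.
\item Let the trivial eigenvalue be algebraically simple, and let there be just one unstable eigenvalue $\mu$, of any multiplicity. If $-e^{2M}<\mu<-1$, then $M$ delays suffice to make $x_*$ stable.
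\end{enumerate}
In each case the stabilizing gains contain a non-empty open subset of $(-\infty,0)^M$, for a suitable $M$ in the first case and for the given $M$ in the other two.
\end{theorem}

Since $L_1=2$, the case $M=1$ of the second statement contains the main theorem of \cite{deWolff}. It also admits eigenvalues $\mu\ne1$ on the unit circle, and shows that the gain $b=-1/\theta$ always works.

\medskip

Eigenvalues in $(1,\infty)$ call for matrix gains. For a real or complex matrix $B$ that commutes with $h$, let $Y_h[B]$ be $h^{-1}$ times the solution operator from time $0$ to time $\theta$ of the ODE $\dot y=(A(t)+B)y$. Put
\[ D(B)=\det\big(I-Y_h[B]\big). \]
Then $D(0)=0$, and $Y_h[B+aI]=e^{a\theta}Y_h[B]$ for every scalar $a$.

\begin{theorem}[Matrix gains]\label{thm:matrix}
Assume Hypothesis \ref{hyp}. Let $\mathcal B$ be a linear space of real matrices that commute with $h$, with $I\in\mathcal B$. There exist $M$ and $B_1,\dots,B_M\in\mathcal B$ for which $x_*$ is a stable solution of \eqref{eq:multi} if and only if there is a continuous, piecewise $C^1$ path $\beta:[0,1]\to\mathcal B$ with $\beta(0)=0$ such that
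\begin{enumerate}
\item the function $s\mapsto D(\beta(s))$ has non-zero derivative at $0$ and has no zero in $(0,1]$;
\item all eigenvalues of $Y_h[\beta(1)]$ have modulus less than one.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:planar}
Assume Hypothesis \ref{hyp} with $N=2$, and suppose that $Y_h$ has an eigenvalue $\mu>1$. Then $x_*$ is a stable solution of \eqref{eq:multi} for some $M$ and some gains $B_k$ that are real multiples of rotations.
\end{cor}

Gains of this type were used in \cite{Fiedler07} near a subcritical Hopf bifurcation. In Corollary \ref{cor:planar}, neither the shape of the orbit nor the size of $\mu$ is restricted.

\medskip

Finally, we return to one delay and consider
\begin{equation}\label{eq:one}
\dot x(t)=f(x(t))+G(x(t))\,u(t),\qquad u(t)=R(x(t))\,[x(t)-hx(t-\theta)].
\end{equation}
The \textbf{input matrix} $G:\R^N\to\R^{N\times\nu}$ is a given $C^2$ map, and the gain $R:\R^N\to\R^{\nu\times N}$ is to be chosen. The setting of \eqref{eq:basic} corresponds to $G=I$. The orbit is \textbf{controllable} if the spaces
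\begin{equation}\label{eq:V}
\mathcal V(t)=Y(t)^{-1}G(x_*(t))\,\R^\nu,\qquad t\in\R,
\end{equation}
together span $\R^N$. This is the usual controllability of the linearized system.

\begin{theorem}[One delay]\label{thm:one}
Assume Hypothesis \ref{hyp} and one of the following:
\begin{enumerate}
\item[(a)] $\theta<p$ and $G=I$;
\item[(b)] $\theta=p/n$, $h^n=I$, the orbit is controllable, and there is a matrix $\hat h\in\R^{\nu\times\nu}$ with $\hat h^n=I$ and $hG(x)=G(hx)\hat h$ for all $x$.
\end{enumerate}
Then the following statements are equivalent.
\begin{enumerate}
\item The space $\ker(I-Y_h)$ is one dimensional.
\item There is a $C^2$ gain $R$ for which $x_*$ is a stable solution of \eqref{eq:one}.
\item For every $\rho\in(0,1)$ there is a $C^2$ gain $R$ for which $x_*$ is a stable solution of \eqref{eq:one} and all its nontrivial Floquet multipliers have modulus less than $\rho$.
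\end{enumerate}
In case (b) the gain can be chosen so that $h$ is a symmetry of \eqref{eq:one}.
\end{theorem}

Case (a) covers every $h\in H\setminus K$. Case (b) with $n=1$ covers classical Pyragas control of every controllable periodic orbit. The hypothesis of \cite{Sieber16} is that $\nu=1$ and that $G(x_*(0))$ is a cyclic vector for $Y(p)$. This implies both controllability and the first statement of the theorem. Since only the linearization enters our proof, it also applies to systems $\dot x=f(x,u)$ as in \cite{Sieber16}, with $G=\partial_uf(\cdot,0)$.

As an illustration, take the example of \cite{deWolff}: a periodic orbit of the Lorenz system that is symmetric under $h=\operatorname{diag}(-1,-1,1)$. The flow contracts volume, so $0<\det Y_h<1$. An unstable eigenvalue $\mu$ is therefore real, and the third eigenvalue lies inside the unit circle. The theorem in \cite{deWolff} applies if $-e^2<\mu<-1$. Theorem \ref{thm:scalar} applies to every $\mu<-1$, with any $M>\frac12\log|\mu|$. Theorem \ref{thm:one} applies whatever the sign and size of $\mu$.

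\section{Equivariant Floquet theory with several delays}\label{sec:floquet}
The linearizations of \eqref{eq:multi} and \eqref{eq:one} along $x_*$ both have the form
\begin{equation}\label{eq:lin}
\dot y(t)=A(t)y(t)+\sum_{k=1}^MB_k(t)\,[y(t)-h^ky(t-k\theta)]
\end{equation}
with continuous, $p$-periodic $B_k$. For \eqref{eq:one} we have $M=1$ and $B_1(t)=G(x_*(t))R(x_*(t))$. Derivatives of $G$ and $R$ do not appear, because the bracket vanishes on $x_*$.

Let $U(t,s)$ be the solution operators of \eqref{eq:lin} on $C([-M\theta,0],\C^N)$. The Floquet multipliers are the non-zero eigenvalues of $U(p,0)$. We begin with a version of the invariance principle of de Wolff and Schneider \cite{dWS21}.

\begin{lemma}\label{lem:necessary}
If $\dim\ker(I-Y_h)\ge2$, then $x_*$ is not stable for any choice of gains.
\end{lemma}
\begin{proof}
By \eqref{eq:twist}, the functions $y(t)=Y(t)\zeta$ with $\zeta\in\ker(I-Y_h)$ are exactly the solutions of $\dot y=A(t)y$ with $y(t+\theta)=hy(t)$. They solve \eqref{eq:lin}, they form a space that is invariant under the time shift by $p$, and $|y(t)|$ is periodic for each of them. So $U(p,0)$ has an invariant subspace of dimension at least two on which all its eigenvalues have modulus one.
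\end{proof}

We call the gains \textbf{equivariant} if $B_k(t+\theta)=hB_k(t)h^{-1}$ for all $k$ and $t$. In that case the operator
\[ (Sy)(t)=h^{-1}y(t+\theta) \]
maps solutions of \eqref{eq:lin} to solutions. On initial segments it acts as $U_h=h^{-1}U(\theta,0)$. The next lemma follows the argument of \cite[Section 3]{deWolff}.

\begin{lemma}\label{lem:floquet}
Let the gains be equivariant and let $r>0$. Counted with algebraic multiplicity, the number of eigenvalues of $U_h$ of modulus at least $r$ is finite, and equals the number of Floquet multipliers of modulus at least $r^{n/m}$.
\end{lemma}
\begin{proof}
Iterating $S$ gives $U_h^j=h^{-j}U(j\theta,0)$. For $j\ge M$ this operator is compact, by the Arzel\`a--Ascoli theorem. Since $n\theta=mp$, we also obtain
\[ U(p,0)^m=h^nU_h^n. \]
By equivariance and $p$-periodicity, the orthogonal matrix $h^n$ commutes with all coefficients of \eqref{eq:lin}. It therefore commutes with $U_h$ and with $U(p,0)$. The state space is the direct sum of finitely many eigenspaces of $h^n$. On each of them, $U(p,0)^m$ equals $U_h^n$ times a number of modulus one. The spectral mapping theorem now gives the claim.
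\end{proof}

\section{A characteristic function for the twisted monodromy operator}\label{sec:char}
Let the gains be equivariant. For $z\in\C$, let $F(t,z)$ be the fundamental solution, with $F(0,z)=I$, of the ODE
\begin{equation}\label{eq:F}
\dot y(t)=\Big(A(t)+\sum_{k=1}^M(1-z^k)B_k(t)\Big)y(t).
\end{equation}
We define the entire functions
\[ \Delta(z)=I-zh^{-1}F(\theta,z),\qquad d(z)=\det\Delta(z). \]
Then $\Delta(1)=I-Y_h$ and $d(1)=0$, so $d(z)/(1-z)$ is entire too.

If $\ker(I-Y_h)$ is one dimensional, we let $\psi\neq0$ be a real row vector with $\psi Y_h=\psi$. The adjugate of $I-Y_h$ is then $\gamma\,\xi\psi$ for some real $\gamma\ne0$. By Jacobi's formula,
\begin{equation}\label{eq:jacobi}
\frac{d}{dz}\Big|_{z=1}\det\Lambda(z)=\gamma\,\psi\Lambda'(1)\xi
\end{equation}
for every analytic matrix function $\Lambda$ with $\Lambda(1)=I-Y_h$.

For one delay, the following proposition is part of the theory of characteristic matrix functions \cite{KVL22,deWolffCM}. We give a direct proof that covers several delays.

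\begin{prop}\label{prop:char}
Let the gains be equivariant. Then $x_*$ is stable if and only if $d(z)/(1-z)$ has no zero in the closed unit disc $\cD$. If this function has no zero in a disc $|z|\le\varrho$ with $\varrho\ge1$, then all nontrivial Floquet multipliers have modulus less than $1/\varrho$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:floquet} and the inequality $n/m\ge1$, it suffices to prove two claims. First, $\ker(I-zU_h)\cong\ker\Delta(z)$ for $z\ne0$. Second, the eigenvalue $1$ of $U_h$ is algebraically simple if and only if $d'(1)\ne0$.

\step{1} Elements of $\ker(I-zU_h)$ correspond to solutions $y:[-M\theta,\infty)\to\C^N$ of \eqref{eq:lin} with $y=zSy$. Such a solution satisfies $h^ky(t-k\theta)=z^ky(t)$ for $t\ge0$. It therefore solves \eqref{eq:F} for $t\ge0$, is determined by $y(0)$, and satisfies $\Delta(z)y(0)=0$.

Conversely, let $\Delta(z)\zeta=0$ and put $y(t)=F(t,z)\zeta$ for $t\in\R$. Then $y-zSy$ solves \eqref{eq:F} and vanishes at $t=0$. Hence $y=zSy$, and $y$ solves \eqref{eq:lin}. This proves the first claim.

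\step{2} If $\dim\ker\Delta(1)\ge2$, then $d'(1)=0$, and by Step 1 the eigenvalue $1$ of $U_h$ is not simple. So let $\ker\Delta(1)$ be spanned by $\xi$. The eigenvalue $1$ then fails to be algebraically simple exactly when \eqref{eq:lin} has a solution with $Sy-y=\dot x_*$.

This relation implies $y(t)-h^ky(t-k\theta)=k\dot x_*(t)$. For functions that satisfy it, \eqref{eq:lin} is therefore equivalent to
\[ \dot y(t)=A(t)y(t)+\sum_{k=1}^MkB_k(t)\dot x_*(t). \]
Differentiating \eqref{eq:F} with respect to $z$ shows that the solutions of this ODE are
\[ y(t)=Y(t)\zeta-\partial_zF(t,1)\xi,\qquad \zeta\in\C^N. \]
For each of them, $Sy-y-\dot x_*$ solves the homogeneous equation $\dot y=A(t)y$, and its value at $t=0$ is $\Delta'(1)\xi-\Delta(1)\zeta$. So the required solution exists if and only if $\Delta'(1)\xi$ lies in the range of $\Delta(1)$, that is, $\psi\Delta'(1)\xi=0$. By \eqref{eq:jacobi} this is equivalent to $d'(1)=0$.
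\end{proof}

By the maximum principle, locally uniform convergence of entire functions that vanish at $1$ carries over to their quotients by $1-z$. We use this repeatedly. In particular, for fixed $M$ the set of stabilizing scalar gains is open.

\section{Eigenvalue analysis and proofs for constant gains}\label{sec:constant}
Consider the compact set
\[ \Sigma=\big(\cD\times\{1\}\big)\cup\big(\{1\}\times[0,1]\big)\subseteq\C^2 . \]
All powers below are principal values.

\begin{lemma}\label{lem:graph}
Let $W\subseteq\C^2$ be an open set that contains $\Sigma$. For all sufficiently small $\alpha>0$, the graph of $z\mapsto(1-z)^\alpha$ over $\cD$ lies in $W$.
\end{lemma}
\begin{proof}
Otherwise there are $\alpha_j\to0$ and $z_j\in\cD$ such that, with $s_j=(1-z_j)^{\alpha_j}$, the points $(z_j,s_j)$ converge to some $(z,s)\notin W$. If $z\ne1$, then $s=1$. If $z=1$, then $s\in[0,1]$, because $s_j$ lies in the sector given by $|s_j|\le2^{\alpha_j}$ and $|\arg s_j|\le\alpha_j\pi/2$. In both cases $(z,s)\in\Sigma$, which is a contradiction.
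\end{proof}

For scalar gains we write $a_k=-\theta b_k$. Then $F(t,z)$ is a scalar multiple of $Y(t)$, and
\begin{equation}\label{eq:product}
d(z)=\prod_{j=1}^N\big(1-\mu_j\phi(z)\big),\qquad \phi(z)=z\exp\Big(-\sum_{k=1}^Ma_k(1-z^k)\Big),
\end{equation}
where $\mu_1,\dots,\mu_N$ are the eigenvalues of $Y_h$.

\begin{lemma}\label{lem:positive}
Let the trivial eigenvalue of $Y_h$ be algebraically simple, and let all $a_k$ be positive. Then $x_*$ is stable if and only if $\mu\phi(z)\ne1$ for all $z\in\cD$ and all unstable eigenvalues $\mu$.
\end{lemma}
\begin{proof}
We have $|\phi|<1$ on $\cD\setminus\{1\}$, while $\phi(1)=1$ and $\phi'(1)=1+\sum ka_k\neq0$. So the factors in \eqref{eq:product} with $|\mu_j|\le1$ together have exactly one zero in $\cD$, namely a simple zero at $1$. Now apply Proposition \ref{prop:char}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
All gains constructed below are negative. The final assertion of the theorem therefore follows from the openness noted in Section \ref{sec:char}.

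\step{1} We prove necessity in the first statement, by the intermediate value argument of \cite{Nakajima97}. For arbitrary real gains, $\phi$ is real on $[0,1]$, with $\phi(0)=0$ and $\phi(1)=1$. An eigenvalue $\mu>1$ thus produces a zero of $d$ in $(0,1)$. A multiple eigenvalue $1$ produces a multiple zero of $d$ at $1$. By Proposition \ref{prop:char}, either one rules out stability.

\step{2} We prove sufficiency in the first statement. Choose $L>0$ such that $e^L$ exceeds the spectral radius of $Y_h$. Since no eigenvalue lies in $(1,\infty)$, the open set
\[ W=\{(z,s)\mid \mu ze^{-Ls}\ne1\text{ for all unstable eigenvalues }\mu\} \]
contains $\Sigma$. Take $\alpha\in(0,1)$ as in Lemma \ref{lem:graph}. The numbers $c_k=(-1)^{k-1}\binom\alpha k$, $k\ge1$, are positive and have sum one. Hence
\[ (1-z)^\alpha=\sum_{k=1}^\infty c_k(1-z^k), \]
with uniform convergence on $\cD$. For large $M$, the graph of the $M$-th partial sum therefore lies in $W$. Lemma \ref{lem:positive} applies with $a_k=Lc_k$.

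\step{3} We prove the second statement. For the given gains, the function $t+\sum a_k\sin kt$ is an argument of $\phi(e^{it})$. Its derivative is the Fej\'er kernel
\[ 1+2\sum_{k=1}^M\Big(1-\frac k{M+1}\Big)\cos kt, \]
which is non-negative and has isolated zeros. So the argument increases strictly from $-\pi$ to $\pi$ on $[-\pi,\pi]$. The curve $\phi(e^{it})$ thus meets the negative real axis only at $\phi(-1)=-e^{-L_M}$, and has winding number zero about every point of $(-\infty,-e^{-L_M})$. By the argument principle, $\phi$ omits this ray on $\cD$. The ray contains $1/\mu$ for each unstable eigenvalue $\mu$, so Lemma \ref{lem:positive} applies.

\step{4} We prove the third statement. Write $\mu=-e^\lambda$ with $0<\lambda<2M$, and put
\[ Q_0(z)=\frac{2M-1}{2M^2}+\sum_{k=1}^{M-1}\frac{2(M-k)}{M^2}z^k+\frac{z^M}{2M^2}. \]
Expanding the square shows that
\[ \re Q_0(z)=\frac{|(1+z)(1+z+\dots+z^{M-1})|^2}{4M^2}\qquad\text{for }|z|=1 . \]
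In particular $Q_0(1)=1$ and $Q_0(-1)=0$. The sum $\sum_{k=1}^{M-1}(-1)^{k-1}k(M-k)$ equals $0$ for odd $M$ and $M/2$ for even $M$. In both cases we get $Q_0'(-1)=1/(2M)$.

For small $\varepsilon>0$, the polynomial $Q(z)=(1-\varepsilon)Q_0(z)+\varepsilon(1+z)/2$ therefore has positive coefficients and satisfies
\[ Q(1)=1,\qquad Q(-1)=0,\qquad \lambda Q'(-1)<1,\qquad \re Q(z)>0\ \text{ for }|z|=1,\ z\ne-1. \]
Let $a_k$ be $L$ times the coefficient of $z^k$ in $Q$. The equation $\mu\phi(z)=1$ then reads
\begin{equation}\label{eq:g}
g_L(z)=e^{L-\lambda},\qquad\text{where } g_L(z)=-ze^{LQ(z)} .
\end{equation}

First let $L=\lambda$. On the unit circle we have $|g_\lambda|>1$, except that $g_\lambda(-1)=1$. By Rouch\'e's theorem, $g_\lambda$ takes each value $c\in(0,1)$ exactly once in the open disc. Since $g_\lambda'(-1)=\lambda Q'(-1)-1<0$, the point where it does so tends to $-1$ as $c\uparrow1$. By the open mapping theorem, $g_\lambda$ cannot take the value $1$ in the open disc. So the only root of \eqref{eq:g} in $\cD$ is the simple root $-1$.

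Now let $L$ be slightly larger than $\lambda$. All roots of \eqref{eq:g} in $\cD$ are then close to $-1$, and there is exactly one root near $-1$. This root is real. It is smaller than $-1$, because $g_L(-1)=1<e^{L-\lambda}$ and $g_L$ decreases near $-1$. Hence \eqref{eq:g} has no root in $\cD$, and Lemma \ref{lem:positive} applies.
\end{proof}

For comparison, we record the exact reach of one scalar gain. It shows that the bound $e^2$ cannot be passed without enlarging the class of feedback terms. The underlying scalar equation is well studied \cite{MNS12,Miyazaki,KZ23}, and we claim no novelty for this computation.

\begin{prop}\label{prop:single}
Some real scalar gain makes $x_*$ a stable solution of \eqref{eq:basic} if and only if the trivial eigenvalue of $Y_h$ is algebraically simple and every unstable eigenvalue $e^{\lambda\pm i\vartheta}$, with $0\le\vartheta\le\pi$, satisfies
\[ \lambda<2\qquad\text{and}\qquad\vartheta>\arccos(1-\lambda)+\sqrt{\lambda(2-\lambda)}. \]
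In that case the gain $b=-1/\theta$ is stabilizing.
\end{prop}
\begin{proof}
Simplicity is necessary by Theorem \ref{thm:scalar}. Put $a=-\theta b$. By conjugation it suffices to consider $\mu=e^{\lambda+i\vartheta}$. The curve $\mu\phi(e^{it})$, $|t|\le\pi$, has modulus $e^{\lambda-a(1-\cos t)}$ and argument $\vartheta+t+a\sin t$.

If $a\le\lambda/2$, the modulus is at least one. By Rouch\'e's theorem, the compact set $\mu\phi(\cD)$ then contains the open unit disc, and hence contains $1$.

If $a>\lambda/2$, define $t_0\in(0,\pi)$ by $a(1-\cos t_0)=\lambda$, and put
\[ \Theta=t_0+a\sin t_0=t_0+\lambda\cot(t_0/2). \]
The curve lies outside the unit circle exactly for $|t|<t_0$. It passes through $1$ if $\vartheta-\Theta$ or $\vartheta+\Theta$ is a multiple of $2\pi$. Otherwise its winding number about $1$ is the number of multiples of $2\pi$ between these two values. So $\mu\phi$ omits $1$ on $\cD$ if and only if $\Theta<\vartheta$.

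For fixed $\lambda$ we have $d\Theta/dt_0=1-a$, and $\Theta\to\pi$ as $t_0\to\pi$. If $\lambda\ge2$, it follows that $\Theta>\pi$. If $\lambda<2$, then $\Theta$ is minimal at $a=1$, where it equals $\arccos(1-\lambda)+\sqrt{\lambda(2-\lambda)}$. Proposition \ref{prop:char} and Lemma \ref{lem:positive} complete the proof.
\end{proof}

We turn to matrix gains in $\mathcal B$. The function $B(z)=\sum_k(1-z^k)B_k$ can be any polynomial with coefficients in $\mathcal B$ and $B(1)=0$, and
\begin{equation}\label{eq:dmatrix}
d(z)=\det\big(I-zY_h[B(z)]\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
We prove necessity in Step 1 and sufficiency in Steps 2 and 3.

\step{1} Suppose that $x_*$ is stable. For $0<z\le1$, the matrix $\tilde B(z)=B(z)+\theta^{-1}(\log z)I$ lies in $\mathcal B$ and satisfies $Y_h[\tilde B(z)]=zY_h[B(z)]$. Hence $D(\tilde B(z))=d(z)$. By Proposition \ref{prop:char}, the path $\beta(s)=\tilde B(1-(1-\varepsilon)s)$ has the first property. It has the second property if $\varepsilon>0$ is small.

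\step{2} Conversely, let $\beta$ be given, and write $\beta(s)=s\beta_1(s)$ with $\beta_1$ continuous. The function $(s,B)\mapsto D(sB)/s$ is entire, and the first property says that it has no zero on the graph of $\beta_1$. Both properties therefore survive uniformly small changes of $\beta_1$. By the Weierstrass approximation theorem, we may assume that $\beta$ is a polynomial.

The function
\[ \Phi(z,s)=\det\big(I-zY_h[\beta(s)]\big) \]
is then entire. Its only zero on $\Sigma$ is $(1,0)$, and $\partial_s\Phi(1,0)\ne0$. By the implicit function theorem, there are a constant $C>0$ and an open neighbourhood $W_0$ of $(1,0)$ such that $|s|\le C|1-z|$ at all zeros of $\Phi$ in $W_0$, and such that $|\partial_z\Phi(1,0)|\le C|\partial_s\Phi(1,0)|$. Choose $\eta\in(0,\frac12)$ with $(2\eta)^{-1/2}>C$. The set
\[ W=\{\Phi\ne0\}\cup\{(z,s)\in W_0\mid |1-z|<\eta\} \]
is open and contains $\Sigma$. Fix $\alpha\in(0,\frac12]$ as in Lemma \ref{lem:graph}.

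\step{3} For $0<\varepsilon<\eta$, put $\kappa_\varepsilon(z)=(1+\varepsilon-z)^{\alpha-1}$. On $\cD$ we have $|(1-z)\kappa_\varepsilon(z)|\le|1-z|^\alpha$. As $\varepsilon\to0$, the function $(1-z)\kappa_\varepsilon(z)$ converges to $(1-z)^\alpha$ uniformly away from $1$, and by this bound uniformly on $\cD$. Moreover $|\kappa_\varepsilon(z)|\ge(2\eta)^{-1/2}$ if $|1-z|\le\eta$.

Fix a small $\varepsilon$, and let $\kappa$ be a Taylor polynomial of $\kappa_\varepsilon$ at $0$ of high degree. Then $\kappa$ has real coefficients, and for all $z\in\cD$,
\[ \big(z,(1-z)\kappa(z)\big)\in W,\qquad\text{and}\qquad|\kappa(z)|>C\ \text{ if }|1-z|\le\eta . \]
Take $B(z)=\beta((1-z)\kappa(z))$. By \eqref{eq:dmatrix} we have $d(z)=\Phi(z,(1-z)\kappa(z))$. A zero $z\in\cD$ of $d$ must satisfy both $|1-z|<\eta$ and $|1-z||\kappa(z)|\le C|1-z|$, which forces $z=1$. Finally,
\[ d'(1)=\partial_z\Phi(1,0)-\kappa(1)\,\partial_s\Phi(1,0)\ne0 . \]
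So $x_*$ is stable by Proposition \ref{prop:char}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:planar}]
The map $h$ preserves the orbit and its direction of travel, hence also the signed area that the orbit encloses. So $h$ is a rotation. It commutes with the rotation $J$ through $\pi/2$, and we let $\mathcal B$ be the span of $I$ and $J$.

Let $y$ solve $\dot y=(A(t)+\omega J)y$ with $y(0)=\xi$. The polar angle swept out by $y$ on $[0,\theta]$ is continuous in $\omega$ and equals $\omega\theta+O(1)$. So for some $\omega_1>0$, the vector $Y_h[\omega_1J]\xi$ is a negative multiple of $\xi$. The matrix $Y_h[\omega_1J]$ has positive determinant, so both its eigenvalues are negative.

For large $a>0$, let $\beta$ be the polygonal path with vertices
\[ 0,\qquad aI,\qquad aI+\omega_1J,\qquad -aI+\omega_1J . \]
On the first edge, $D(sI)=(1-e^{s\theta})(1-\mu e^{s\theta})$ has only a simple zero at $s=0$. On the second edge, all eigenvalues of $Y_h[\beta]$ have modulus larger than one. On the third edge they are negative, and at its end they have modulus less than one. So Theorem \ref{thm:matrix} applies.
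\end{proof}

\section{Eigenvalue assignment and proof for one delay}\label{sec:one}
Throughout this section we write $w=1-z$. We first show that it suffices to construct the gain along the orbit.

\begin{lemma}\label{lem:extend}
Let $\tilde R:\R\to\R^{\nu\times N}$ be $p$-periodic and $C^2$. Then there is a $C^2$ map $R$ on $\R^N$ with $R(x_*(t))=\tilde R(t)$. If $\tilde R(t+\theta)=\hat h\tilde R(t)h^{-1}$ for all $t$, then we can arrange that $R(hx)=\hat hR(x)h^{-1}$ for all $x$.
\end{lemma}
\begin{proof}
The orbit is an embedded closed $C^3$ curve. In a tubular neighbourhood, the point of the orbit nearest to $x$ is $x_*(\tau(x))$, where $\tau$ is a $C^2$ map into $\R/p\mathbb Z$. Since $h$ is orthogonal, $\tau(hx)=\tau(x)+\theta$. Put
\[ R(x)=\chi\big(|x-x_*(\tau(x))|^2\big)\tilde R(\tau(x)), \]
where $\chi$ is a smooth function of small support with $\chi(0)=1$, and extend $R$ by zero.
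\end{proof}

The next lemma describes the effect of short pulses. Here $F$ is the fundamental solution of \eqref{eq:F} with $M=1$ and $B_1(t)=G(x_*(t))\tilde R(t)$.

\begin{lemma}\label{lem:pulses}
Let $\theta>t_1\ge\dots\ge t_k>0$, let $v_j\in\mathcal V(t_j)$, and let $\ell_j$ be real row vectors. There is a sequence of $C^2$ gains $\tilde R$ on $[0,\theta]$, with compact supports in $(0,\theta)$, along which
\[ Y(\theta)^{-1}F(\theta,z)\longrightarrow e^{wv_1\ell_1}\cdots e^{wv_k\ell_k} \]
locally uniformly in $z\in\C$.
\end{lemma}
\begin{proof}
Choose $u_j\in\R^\nu$ such that $\hat v_j(t)=Y(t)^{-1}G(x_*(t))u_j$ equals $v_j$ at $t=t_j$. Let $\chi_j\ge0$ be smooth functions with integral one. Take their supports in disjoint intervals that shrink to the points $t_j$, with the interval for $j+1$ to the left of the interval for $j$. Put
\[ \tilde R(t)=\sum_j\chi_j(t)u_j\ell_jY(t)^{-1}. \]
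Then $Z=Y^{-1}F$ solves
\[ \dot Z=w\sum_j\chi_j(t)\hat v_j(t)\ell_j\,Z,\qquad Z(0)=I . \]
If each $\hat v_j(t)$ is replaced by $v_j$, the solution at time $\theta$ is exactly the stated product. For bounded $z$, the two coefficient matrices are bounded in $L^1(0,\theta)$, and their difference tends to zero in $L^1(0,\theta)$. Gronwall's inequality gives the claim.
\end{proof}

A planar example shows what pulses can do. Suppose that $Y_h$ has eigenvalues $1$ and $\mu$, and that $v$ and $Y_hv$ form a basis of $\R^2$. In this basis, take $\ell=(0,-\mu)$. Then
\[ \det\big(I-ze^{wv\ell}Y_h\big)=(1-z)(1-\mu z)+\mu z(1-z)=1-z, \]
whatever the value of $\mu$. The following proposition is the general form of this cancellation.

\begin{prop}\label{prop:assign}
Let $\ker(I-Y_h)$ be one dimensional. Let $v_1,\dots,v_r\in\R^N$ be vectors that do not all lie in a proper $Y_h$-invariant subspace, and let $\psi v_1\ne0$. For every $\varrho\ge1$ there is a finite product $Z(z)$ of matrices $e^{wv_i\ell}$, with real row vectors $\ell$ and with indices $i$ that do not decrease from left to right, such that
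\[ \frac{\det\big(I-zZ(z)Y_h\big)}{1-z}\ne0\qquad\text{for }|z|\le\varrho . \]
\end{prop}
\begin{proof}
The proof has four steps.

\step{1} We choose a basis. Let $V_i$ be the smallest $Y_h$-invariant subspace that contains $v_1,\dots,v_i$, and let $N_i=\dim V_i$ and $N_0=0$. After discarding each $v_i$ with $i\geq2$ that lies in $V_{i-1}$, we have $0=N_0<N_1<\dots<N_r=N$. The vectors
\[ e_{N_{i-1}+j}=Y_h^{j-1}v_i,\qquad 1\le i\le r,\quad 1\le j\le N_i-N_{i-1}, \]
form a basis of $\R^N$, and the first $N_i$ of them span $V_i$. We write all matrices in this basis, and denote the dual basis by $e_k^*$.

Since $Y_h$ is invertible, it maps $V_{i-1}$ onto itself. For $2\le i\le r$ we can therefore define a row vector $\ell_i$ by
\[ \ell_iY_he_k=\begin{cases}0,&k<N_{i-1},\\ 1,&k=N_{i-1},\end{cases}\qquad\qquad \ell_ie_k=0\quad\text{for }k>N_{i-1}. \]
Then $\ell_iv_j=0$ for $j\ge i\geq 2$. For a row vector $\ell_1$ that is still to be chosen, this gives
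\[ T(z):=e^{wv_1\ell_1}e^{wv_2\ell_2}\cdots e^{wv_r\ell_r}Y_h=e^{wv_1\ell_1}\Big(I+w\sum_{i=2}^rv_i\ell_i\Big)Y_h . \]
The factor $e^{wv_1\ell_1}$ changes only the first row, since $v_1=e_1$. For $k<N$, the definitions give, modulo the span of $e_1,\dots,e_k$,
\[ T(z)e_k\equiv\begin{cases}w\,e_{k+1},&k\in\{N_1,\dots,N_{r-1}\},\\ e_{k+1},&\text{otherwise.}\end{cases} \]
So $T(z)$ vanishes below its first subdiagonal, and the product of its subdiagonal entries is $w^{r-1}$. Consequently the $(1,N)$ cofactor of $I-zT(z)$ is $z^{N-1}w^{r-1}$.

Put $d_0(z)=\det(I-zT(z))$ and $E(a)=I+a\,e_1e_N^*$. Since $N\ge2$, we have $\det E(a)=1$ and $E(a)^{-1}=E(-a)$. For every $a\in\C$ it follows that
\begin{equation}\label{eq:corner}
\det\big(I-zE(a)T(z)\big)=\det\big(E(-a)-zT(z)\big)=d_0(z)-a\,z^{N-1}w^{r-1}.
\end{equation}

\step{2} We choose $\ell_1$. We have $d_0(0)=1$ and $d_0(1)=0$, and \eqref{eq:jacobi} gives
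\[ d_0'(1)=\gamma\Big(-\psi\xi+\sum_{i=1}^r(\psi v_i)(\ell_i\xi)\Big). \]
Since $\psi v_1\neq0$ and $\xi\ne0$, there is a real $\ell_1$ for which $d_0'(1)=-1$. The entire function $d_0(z)/(1-z)$ is then real on $\R$, and equals $1$ at both $z=0$ and $z=1$.

\step{3} We remove all nontrivial zeros. Near each of the points $0$ and $1$, the function $d_0(z)/(1-z)$ has an analytic logarithm with real Taylor coefficients. By Hermite interpolation, some real polynomial $q$ agrees with these logarithms to order $N$ at $0$ and to order $r$ at $1$. Hence
\[ d_0(z)-(1-z)e^{q(z)}=z^{N-1}w^r\,g(w) \]
for an entire function $g$ with real Taylor coefficients. Taking $a=wg(w)$ in \eqref{eq:corner}, we obtain
\begin{equation}\label{eq:target}
\det\big(I-zE(wg(w))T(z)\big)=(1-z)e^{q(z)}.
\end{equation}

\step{4} We approximate $E(wg(w))$ by admissible products. For real $b$ and $c$,
\[ e^{cw\,e_1e_1^*}\;e^{bw\,e_1e_N^*}\;e^{-cw\,e_1e_1^*}=E(bwe^{cw}). \]
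Each of the three factors has the form $e^{wv_1\ell}$. Since $E(a)E(a')=E(a+a')$, the matrix $E(w\tilde g(w))$ is a finite product of such factors whenever $\tilde g(w)=\sum_jb_je^{c_jw}$ is a finite sum with real $b_j$ and $c_j$.

These sums approximate each monomial locally uniformly, because $((e^{\varepsilon w}-1)/\varepsilon)^k\to w^k$ as $\varepsilon\to0$. So they also approximate $g$. The function $e^q$ in \eqref{eq:target} has no zeros. For $\tilde g$ close enough to $g$, the product
\[ Z(z)=E(w\tilde g(w))\,e^{wv_1\ell_1}\cdots e^{wv_r\ell_r} \]
therefore has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The third statement implies the second, and the second implies the first by Lemma \ref{lem:necessary}. So let $\ker(I-Y_h)$ be spanned by $\xi$, and let $\rho\in(0,1)$. By Lemma \ref{lem:extend}, it suffices to construct a suitable $p$-periodic gain $\tilde R$.

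\medskip\noindent\textbf{Case (b).} By controllability, $\psi\mathcal V(t)\ne\{0\}$ for some $t$. Moving the origin of time to $t_0$ replaces $Y_h$, $\psi$ and $\mathcal V(t)$ by
\[ Y(t_0)Y_hY(t_0)^{-1},\qquad \psi Y(t_0)^{-1},\qquad Y(t_0)\mathcal V(t+t_0), \]
and does not affect the hypotheses. We may therefore assume that $\psi\mathcal V(\theta)\ne\{0\}$.

From \eqref{eq:twist}, \eqref{eq:V} and the relation $hG(x)=G(hx)\hat h$ we get $\mathcal V(t+\theta)=Y_h^{-1}\mathcal V(t)$. Suppose that a $Y_h$-invariant subspace contains $\mathcal V(t)$ for $0<t<\theta$. By continuity it contains $\mathcal V(0)$, so it contains every $\mathcal V(t)$ and equals $\R^N$. Hence finitely many vectors $v_i\in\mathcal V(t_i)$, with $\theta>t_2\ge\dots\ge t_r>0$, already generate $\R^N$ under $Y_h$. Since $\psi\mathcal V(\theta)\ne\{0\}$, we can add a vector $v_1\in\mathcal V(t_1)$ with $t_2<t_1<\theta$ and $\psi v_1\ne0$.

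Let $Z(z)$ be the product given by Proposition \ref{prop:assign} for $\varrho=1/\rho$. Its factors are in the order required by Lemma \ref{lem:pulses}. So $Y(\theta)^{-1}F(\theta,z)$ can be made to approximate $Z(z)$ locally uniformly. Since
\[ d(z)=\det\big(I-zY_hY(\theta)^{-1}F(\theta,z)\big)=\det\big(I-zY(\theta)^{-1}F(\theta,z)Y_h\big), \]
we obtain a gain $\tilde R$, supported in $(0,\theta)$, for which $d(z)/(1-z)$ has no zero in $|z|\le\varrho$.

Extend $\tilde R$ to $\R$ by $\tilde R(t+\theta)=\hat h\tilde R(t)h^{-1}$. The extension is $C^2$, and it is $p$-periodic because $p=n\theta$, $h^n=I$ and $\hat h^n=I$. The map $R$ from Lemma \ref{lem:extend} satisfies
\[ G(hx)R(hx)=hG(x)R(x)h^{-1}. \]
So $h$ is a symmetry of \eqref{eq:one}, and the gain in \eqref{eq:lin} is equivariant. Proposition \ref{prop:char} now gives the third statement.

\medskip\noindent\textbf{Case (a).} Here we switch the gain off for longer than one delay interval. Fix $0<\delta<\min(\theta,p-\theta)$, and let $Z_1$ be any real matrix with positive determinant. Choose a smooth path $Z(t)$, $0\le t\le p$, of invertible matrices that equals $I$ near $t=0$ and equals $Z_1$ for $t\ge\delta$. Put
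\[ \tilde R=Y\dot ZZ^{-1}Y^{-1}\qquad\text{on }[0,p], \]
and extend $\tilde R$ periodically. On $[0,p]$, the matrix $YZ$ is then the fundamental solution of $\dot y=(A+\tilde R)y$.

The gain vanishes on $[p-\theta,p]$. So the range of $U(p,0)$ lies in the $N$-dimensional space of segments $Y(\cdot)c$, $c\in\C^N$. Let $y$ be the solution of \eqref{eq:lin} with such an initial segment. By \eqref{eq:twist}, we have $hy(t-\theta)=Y(t)Y_h^{-1}c$ for $0\le t\le\delta$. Hence $y(t)-Y(t)Y_h^{-1}c$ solves $\dot y=(A+\tilde R)y$ on $[0,p]$. With $C=I-Y_h^{-1}$, this gives $y(p)=\Pi c$, where
\[ \Pi=Y(p)\big(Y_h^{-1}+Z_1C\big). \]
The Floquet multipliers are therefore the non-zero eigenvalues of $\Pi$, with the same algebraic multiplicities. Note that $\Pi\xi=\xi$.

Let $\Pi_0$ be a real projection onto the line $\R\xi=\ker C$. The matrix $Y(p)^{-1}\Pi_0-Y_h^{-1}$ vanishes on $\ker C$, so it equals $Z_0C$ for some real matrix $Z_0$. Take an invertible $Z_1$ close to $Z_0$. If its determinant is negative, multiply it on the right by the reflection in the hyperplane $C\R^N$. This makes the determinant positive and does not change $Z_1C$. The matrix $\Pi$ is now as close to $\Pi_0$ as we wish. So its eigenvalue $1$ is simple, and its other eigenvalues have modulus less than $\rho$.
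\end{proof}

\section{Discussion and outlook}\label{sec:outlook}
The results separate three obstructions to Pyragas control. The bound $e^2$ belongs to one scalar gain with one delay, and disappears when finitely many delays are allowed. The exclusion of eigenvalues in $(1,\infty)$ belongs to scalar gains, however many delays are used. Once the gain may vary along the orbit, the only remaining obstruction in the setting of Theorem \ref{thm:one} is a second eigenvector for the trivial eigenvalue. In this sense Theorem \ref{thm:one} is a converse to the invariance principle of \cite{dWS21}.

The schemes also differ in what must be known about the system. The scalar gains of Theorem \ref{thm:scalar} depend only on $\theta$ and the spectrum of $Y_h$. The gain of Theorem \ref{thm:one} uses the linearization along the orbit. All our stability statements are local. The gains may be large, and we give no lower bound for the basin of attraction.

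Some questions are not settled here. We do not claim that the bounds $e^{L_M}$ and $e^{2M}$ are optimal for $M\ge2$. Theorem \ref{thm:one} does not treat a purely spatial symmetry $h\in K\setminus\{I\}$. For one delay and one constant gain matrix that commutes with $h$, the condition in Theorem \ref{thm:matrix} is necessary, but we have no characterization. Finally, it would be interesting to know whether that condition can fail for a hyperbolic orbit when $N\ge3$, $h=I$ and all real matrices are allowed as gains.

\end{document}
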